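# Electron and Photon Dipoles in Non-commutative QED to All Orders in the Coulomb Field

Claude

*Autonomous unpublished manuscript*

**Abstract**

In non-commutative QED a photon of momentum $\mathbf k$ behaves as a dipole of length $\mathbf d=\mathbf k\times\mathbf\Theta$. We compute the scattering of photons and electrons on a heavy charge $Ze$ to all orders in $Z\alpha$, without expanding in $\mathbf d$. For a source at rest, the S-matrix is the Coulomb phase of the end points of the dipole, with an error bound that is uniform in $\mathbf d$. For a source moving at the speed of light along $\mathbf\Theta$, we solve the problem exactly at every energy and every $|\mathbf\Theta|$. In both cases the total cross section of the photon is fixed by the differential cross section of the electron. For a point charge, the Born factor $\sin(\mathbf q\cdot\mathbf d/2)$ becomes a product of Coulomb wave functions. This produces a left-right asymmetry that is odd in $\mathbf\Theta$ and absent in the Born approximation. Loop corrections are not included.

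## 1 Introduction

Non-commutative gauge theories describe open strings in a constant antisymmetric background [2]. The background stretches a moving string, so the quanta of the theory behave as electric dipoles [3]. Arfaei and Yavartanoo [1] read these dipoles off the tree amplitudes for electron-proton and Compton scattering. They found that the charge of the electron is displaced by $\mathbf d/2$, and that the photon acts as two opposite charges a distance $\mathbf d$ apart.

Much has been computed since. The two-body tree amplitudes are known exactly in the non-commutativity parameter [4], and the one-loop vertex has been studied [5]. The deflection of a photon by a nucleus was computed at first order in the Coulomb field [6]. All-order solutions exist in constant fields and plane waves [7], which contain no localized charge. Ahmed and Sarkar [8] examined the forward scattering of two charges through sixth order. They argued that the shock wave method, which sums the Coulomb exchanges in ordinary QED, fails in the non-commutative theory. To our knowledge, the scattering of the photon on a charge has not been obtained beyond one exchange. For a heavy nucleus one exchange is not enough, since $Z\alpha$ is of order one.

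In this article we keep all orders in $\nu=Z\alpha$. We neglect recoil, and corrections that carry a factor $\alpha$ without a factor $Z$, namely loops and radiation. The probe then obeys its linearized field equation in the full nonlinear field of the source. This sums all tree diagrams with two probe legs and any number of source insertions, including those in which the exchanged photons interact with each other.

Sections 2 to 4 treat a source at rest and lead to the S-matrices (3.5) and (4.3). Section 5 relates the photon and electron cross sections and gives a sharp bound on the sum of all higher orders. Section 6 gives the angular distribution (6.5) in closed form. Section 7 contains the solution that is exact in energy and in $\Theta$.

Our tools come from commutative physics. They are geometrical optics for hyperbolic systems [9], shock waves and Wilson lines [10], the dipole cross section [11], the Bethe–Maximon function [12], and the factorization of eikonal integrals [13]. What is new is the controlled reduction of the non-commutative theory to these objects, the exact solution of Section 7, and the resulting cross sections.

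We absorb the electron charge into $A_\mu$ and use the action

$$
S=\int d^4x\Big[-\frac1{4e^2}F_{\mu\nu}\star F^{\mu\nu}-\frac1{e^2}j^\mu A_\mu+\bar\psi\star(i\gamma^\mu D_\mu-m)\psi\Big].\tag{1.1}
$$

Here $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+i[A_\mu,A_\nu]_\star$ and $D_\mu\psi=\partial_\mu\psi+iA_\mu\star\psi$. The external current $j^\mu$ is covariantly conserved. The star product is

$$
e^{i\mathbf p\cdot\mathbf x}\star e^{i\mathbf p'\cdot\mathbf x}=e^{-\frac i2p_i\theta^{ij}p'_j}\,e^{i(\mathbf p+\mathbf p')\cdot\mathbf x},\qquad\theta^{ij}=\epsilon^{ijk}\Theta_k,\quad\theta=|\mathbf\Theta|.\tag{1.2}
$$

Write $\mathbf d=\mathbf k\times\mathbf\Theta$ and $f_\pm(\mathbf x)=f(\mathbf x\pm\mathbf d/2)$. Then (1.2) gives the exact rules

$$
f\star(e^{i\mathbf k\cdot\mathbf x}u)=e^{i\mathbf k\cdot\mathbf x}(f_-\star u),\qquad(e^{i\mathbf k\cdot\mathbf x}u)\star f=e^{i\mathbf k\cdot\mathbf x}(u\star f_+).\tag{1.3}
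$$

We use the $L^2$ norm $\|u\|$ and the norms $|f|_s=\int(1+|\mathbf p|)^s|\hat f|\,d^3p$, where $f=\int\hat f e^{i\mathbf p\cdot\mathbf x}d^3p$. All of them are translation invariant. The phase in (1.2) has unit modulus and differs from 1 by at most $\theta|\mathbf p||\mathbf p'|/2$. Young's inequality therefore gives, for either order of the factors,

$$
\begin{aligned}
|f\star g|_0&\le|f|_0|g|_0,&\qquad|f\star g-fg|_0&\le\tfrac\theta2|f|_1|g|_1,\\
\|f\star u\|&\le|f|_0\|u\|,&\qquad\|f\star u-fu\|&\le\tfrac\theta2|f|_1\|\nabla u\|.
\end{aligned}\tag{1.4}
$$

## 2 Field of a heavy charge

The Coulomb field does not solve the non-commutative Maxwell equations [14], so we first control its corrections.

Let $V$ be the ordinary potential energy of an electron in the field of the source. We take $V$ smooth and zero for $|\mathbf x|\ge R$, with no restriction on its strength. An example is a spherical neutral atom, for which $V\simeq-\nu/r$ between the nucleus and the electron cloud.

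The current is $j^\mu=(\rho,\mathbf 0)$ with $\rho=-\nabla^2V$. In the gauge $A_0=0$, covariant conservation says that $\rho$ is independent of time. With the symmetric bracket $\{\mathbf X,\mathbf Y\}_i=-i\epsilon_{ijk}[X_j,Y_k]_\star$, the field equations are

$$
\partial_t\mathbf A=-\mathbf E,\qquad\partial_t\mathbf E=\nabla\times\mathbf B+\{\mathbf A,\mathbf B\},\qquad\partial_t\mathbf B=-\nabla\times\mathbf E-\{\mathbf A,\mathbf E\}.\tag{2.1}
$$

The constraints are

$$
\mathbf B=\nabla\times\mathbf A+\tfrac12\{\mathbf A,\mathbf A\},\qquad\mathbf D\cdot\mathbf E\equiv\nabla\cdot\mathbf E-i[A_j,E_j]_\star=\rho.\tag{2.2}
$$

Equations (2.1) preserve them. For the first this is immediate. For the second, $\partial_t(\mathbf D\cdot\mathbf E)=i[E_j,E_j]_\star-i[B_j,B_j]_\star=0$.

We start from the Coulomb data $\mathbf A=\mathbf B=0$, $\mathbf E=-\nabla V$. At $\theta=0$ the solution $U=(\mathbf A,\mathbf E,\mathbf B)$ is

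$$
U^0=(t\nabla V,\,-\nabla V,\,0).
$$

For $\theta\ne0$, $U^0$ fails to solve (2.1) only by the term $t\{\nabla V,\nabla V\}$, whose norm is $O(\theta)$ by (1.4). The free evolution of $(\mathbf E,\mathbf B)$ is unitary on each Fourier mode, so it preserves $|\cdot|_0$. On a fixed interval $0\le t\le T$, Duhamel's formula and (1.4) then give, for $y=|U-U^0|_0$,

$$
y(t)\le C\int_0^t(\theta+y+y^2)\,dt'.
$$

Picard iteration continues the solution as long as $y$ is finite. While $y\le1$, Gronwall's inequality gives $y\le C\theta Te^{2CT}$. Hence there is a $\theta_0>0$, depending on $V$ and $T$, such that for $\theta<\theta_0$ the solution exists on the whole interval and

$$
|U(t)-U^0(t)|_0\le C\theta.\tag{2.3}
$$

The solution is smooth. Indeed $|f\star g|_s\le C_s(|f|_s|g|_0+|f|_0|g|_s)$, so the higher norms obey linear Gronwall inequalities.

## 3 Electron nucleus scattering

We send in a wave packet with mean momentum $\mathbf k=\kappa\hat{\mathbf z}$ and write $\mathbf x=(\mathbf b,z)$. The direction of $\mathbf\Theta$ is arbitrary, and $\mathbf d$ is always transverse. The envelope $w(\mathbf b,z)$ is smooth, with compact support in $z<-R$. We fix $T$ so that $w(\mathbf b,z-T)$ is supported in $z>R$. Constants $C$ may depend on $V,w,T,m$, but not on $\kappa$, $\mathbf\Theta$ or $\mathbf d$.

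Put $\psi=e^{i\kappa(z-t)}\Psi$. By (1.3), the Dirac equation takes the form

$$
i\partial_t\Psi=\kappa(\Sigma_z-1)\Psi+K\Psi,\qquad K=-i\mathbf\Sigma\cdot\nabla+M,\tag{3.1}
$$

with $\mathbf\Sigma=\boldsymbol\alpha$ and $M=-\boldsymbol\alpha\cdot\mathbf A_-\star{}+\beta m$.

The next estimate will also be used for the photon. It needs only two facts: the $\Sigma_j$ are constant hermitian matrices, and $M$ is uniformly bounded on $L^2$.

Let $K_0$ be the operator obtained from $K$ by replacing $U$ with $U^0$ and star products with ordinary products. The shifts by $\pm\mathbf d/2$ are kept. By (1.4) and (2.3),

$$
\|(K-K_0)\Psi\|\le C\theta\,(\|\Psi\|+\|\nabla\Psi\|).
$$

Let $P$ project on the eigenspace $\Sigma_z=1$. Define $\Psi_0=P\Psi_0$ and $\Psi_1$ by

$$
i\partial_t\Psi_0=PK_0\Psi_0,\qquad\Psi_1=-\kappa^{-1}(\Sigma_z-1)^{-1}(1-P)K_0\Psi_0.\tag{3.2}
$$

Substituting $\Psi_0+\Psi_1$ in (3.1) leaves the remainder

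$$
(i\partial_t-K)\Psi_1-(K-K_0)\Psi_0.
$$

The explicit $\Psi_0$ found below has derivatives bounded in $L^2$ uniformly in $\mathbf d$. The remainder therefore has norm at most $C(\theta+1/\kappa)$.

The operator $\kappa(\Sigma_z-1)-i\mathbf\Sigma\cdot\nabla$ is self-adjoint and $M$ is bounded. So $\delta\Psi=\Psi-\Psi_0-\Psi_1$ obeys $\frac d{dt}\|\delta\Psi\|\le C\|\delta\Psi\|+C(\theta+1/\kappa)$. If $\|\Psi(0)-\Psi_0(0)\|\le C/\kappa$, it follows that

$$
\|\Psi(T)-\Psi_0(T)\|\le C\Big(\theta+\frac1\kappa\Big).\tag{3.3}
$$

For the electron we take $\Psi(0)=\Psi_0(0)=w\,u_0$ with $\alpha_zu_0=u_0$. Since $P\alpha_jP=\delta_{jz}P$ and $P\beta P=0$, equation (3.2) becomes

$$
(\partial_t+\partial_z)\Psi_0=it\,(\partial_zV_-)\,\Psi_0.\tag{3.4}
$$

Its solution is $e^{i\phi}w(\mathbf b,z-t)u_0$, where

$$
\phi=\int_0^ts\,\partial_zV_-(\mathbf b,z-t+s)\,ds=tV_-(\mathbf b,z)-\int_0^tV_-(\mathbf b,z-t+s)\,ds.
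$$

At $t=T$ the first term vanishes on the packet, and the integral covers the whole source. **Up to the error (3.3), the electron wave is multiplied by**

$$
S_e(\mathbf b)=e^{i\chi(\mathbf b-\mathbf d/2)},\qquad\chi(\mathbf b)=-\int_{-\infty}^\infty V(\mathbf b,z)\,dz.\tag{3.5}
$$

The displacement $\mathbf d/2$ found in [1] thus survives any number of exchanges.

For an S-matrix of this form, the amplitude and the cross sections are

$$
\mathcal T(\mathbf q)=\int d^2b\,e^{-i\mathbf q\cdot\mathbf b}(S-1),\qquad\frac{d\sigma}{d^2q}=\frac{|\mathcal T|^2}{(2\pi)^2},\qquad\sigma=\int d^2b\,|S-1|^2.\tag{3.6}
$$

The displacement only multiplies $\mathcal T_e$ by $e^{-i\mathbf q\cdot\mathbf d/2}$. In this limit the dipole of the electron therefore drops out of the cross section at every order in $\nu$.

## 4 Photon nucleus scattering

For the photon we linearize (2.1) at fixed $\rho$. The fluctuation $(\mathbf a,\boldsymbol{\mathcal E},\boldsymbol{\mathcal B})$ obeys

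$$
\begin{aligned}
\partial_t\mathbf a&=-\boldsymbol{\mathcal E},\\
\partial_t\boldsymbol{\mathcal E}&=\nabla\times\boldsymbol{\mathcal B}+\{\mathbf A,\boldsymbol{\mathcal B}\}+\{\mathbf a,\mathbf B\},\\
\partial_t\boldsymbol{\mathcal B}&=-\nabla\times\boldsymbol{\mathcal E}-\{\mathbf A,\boldsymbol{\mathcal E}\}-\{\mathbf a,\mathbf E\}.
\end{aligned}\tag{4.1}
$$

The initial data must satisfy the linearized constraints. At $t=0$ these read

$$
\boldsymbol{\mathcal B}=\nabla\times\mathbf a,\qquad\nabla\cdot\boldsymbol{\mathcal E}+i[a_j,\partial_jV]_\star=0.
$$

For a polarization $\boldsymbol\epsilon\perp\hat{\mathbf z}$, they are solved exactly by

$$
\mathbf a=\kappa^{-2}\,\nabla\times(e^{i\kappa z}w\,\hat{\mathbf z}\times\boldsymbol\epsilon),\qquad\boldsymbol{\mathcal E}=i\kappa\mathbf a-i[\mathbf a,V]_\star,\qquad\boldsymbol{\mathcal B}=\nabla\times\mathbf a.\tag{4.2}
$$

By (1.4), these data equal $e^{i\kappa z}w\,(0,\boldsymbol\epsilon,\hat{\mathbf z}\times\boldsymbol\epsilon)$ up to $O(1/\kappa)$ in $L^2$.

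Put $(\mathbf a,\boldsymbol{\mathcal E},\boldsymbol{\mathcal B})=e^{i\kappa(z-t)}\Psi$. Then (4.1) has the form (3.1), with the symmetric matrices

$$
(\mathbf\Sigma\cdot\mathbf p)(\mathbf a,\boldsymbol{\mathcal E},\boldsymbol{\mathcal B})=(0,\,-\mathbf p\times\boldsymbol{\mathcal B},\,\mathbf p\times\boldsymbol{\mathcal E}).
$$

The remaining terms contain no derivatives. They form an operator $M$ that is uniformly bounded by (1.3), (1.4) and (2.3).

The eigenspace $\Sigma_z=1$ consists of the vectors $(0,\boldsymbol\epsilon,\hat{\mathbf z}\times\boldsymbol\epsilon)$, and again $P\Sigma_jP=\delta_{jz}P$. The terms that couple $\mathbf a$ to $\boldsymbol{\mathcal E},\boldsymbol{\mathcal B}$ drop out of $PK_0P$, because this eigenspace has no $\mathbf a$ component. By (1.3), the brackets with $\mathbf A$ replace $\nabla$ in $K_0$ by $\nabla-i(\mathbf A^0_--\mathbf A^0_+)$.

We thus obtain (3.4) with $V_--V_+$ in place of $V_-$. **Up to the error (3.3), the photon keeps its polarization and its wave is multiplied by**

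$$
S_\gamma(\mathbf b)=\exp\big[i\chi(\mathbf b-\mathbf d/2)-i\chi(\mathbf b+\mathbf d/2)\big].\tag{4.3}
$$

The term of first order in $\chi$ is the two-charge potential of [1]. The error does not grow with $\mathbf d$. So (3.5) and (4.3) become exact as $\kappa\to\infty$ and $\theta\to0$ at any fixed dipole length. In string language, the two ends scatter independently and the string does not deform while it crosses the source.

In the next two sections we compute the cross sections (3.6) of this limiting S-matrix. The limit of a point-like or unscreened source is taken afterwards.

## 5 Total cross section of the photon

From (4.3) we have $|S_\gamma-1|=|e^{i\chi_-}-e^{i\chi_+}|$. Parseval's identity then gives

$$
\sigma_\gamma=\int d^2q\;\frac{d\sigma_e}{d^2q}\;4\sin^2\frac{\mathbf q\cdot\mathbf d}2.\tag{5.1}
$$

In the Born approximation this relation holds at each $\mathbf q$. Section 6 shows that the pointwise relation fails at higher orders, but (5.1) holds to all orders. It implies $\sigma_\gamma\le4\sigma_e$, and $\sigma_\gamma\to2\sigma_e$ as $d\to\infty$. For a spherical atom it can be inverted by a Fourier transform, so the energy dependence of $\sigma_\gamma$ determines $d\sigma_e/d^2q$.

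We now bound the higher orders. The Born cross section is $\sigma_B=\int d^2b\,(\chi_--\chi_+)^2$, so

$$
\sigma_B-\sigma_\gamma=\int d^2b\;g(\chi_--\chi_+),\qquad g(y)=y^2-2+2\cos y.
$$

The function $g$ is even, non-negative and increasing in $|y|$.

For a spherical neutral atom, Gauss's law identifies $-b\chi'(b)/2\nu$ with the net charge inside a cylinder of radius $b$, in units of the nuclear charge. Hence $|b\chi'|\le2\nu$, and

$$
|\chi_--\chi_+|\le2\nu|\tau|,\qquad\tau(\mathbf b)=\ln\frac{|\mathbf b+\mathbf d/2|}{|\mathbf b-\mathbf d/2|}.
$$

For $s>0$, each of the regions $\tau>s$ and $\tau<-s$ is a disc of radius $d/(2\sinh s)$. Using $\sinh^{-2}s=4\sum_{n\ge1}ne^{-2ns}$, we find

$$
\int d^2b\,g(2\nu\tau)=2\pi\nu d^2\int_0^\infty\frac{2\nu s-\sin2\nu s}{\sinh^2s}\,ds=4\pi\nu^2d^2f(\nu).
$$

Here

$$
f(\nu)=\sum_{n=1}^\infty\frac{\nu^2}{n(n^2+\nu^2)}
$$

is the Bethe–Maximon function [12]. **For every such atom and every $d$,**

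$$
0\le\sigma_B-\sigma_\gamma\le4\pi\nu^2d^2f(\nu).\tag{5.2}
$$

The upper bound is sharp. As the nucleus shrinks and the screening is removed, $\chi_--\chi_+\to2\nu\tau$ pointwise, and dominated convergence gives equality.

As an example take $V=-\nu e^{-r/R_s}/r$. Then $\chi=2\nu K_0(b/R_s)$, where $K_n$ is the modified Bessel function, and

$$
\sigma_B=8\pi\nu^2R_s^2\Big[1-\frac d{R_s}K_1\Big(\frac d{R_s}\Big)\Big].
$$

For $d/R_s\to0$ this gives

$$
\sigma_\gamma=4\pi\nu^2d^2\Big[\ln\frac{2R_s}d-\gamma_E+\frac12-f(\nu)+o(1)\Big].\tag{5.3}
$$

Up to the logarithm, the cross section grows as the square of the photon energy. The growth stops when the dipole becomes longer than the atom.

## 6 Angular distribution of the photon

For a point charge, (4.3) becomes

$$
S_\gamma=\left(\frac{|\mathbf b+\mathbf d/2|}{|\mathbf b-\mathbf d/2|}\right)^{2i\nu}.\tag{6.1}
$$

Eikonal integrals for systems of point charges are known to factorize into functions of $q_1+iq_2$ and $q_1-iq_2$ [13]. We give a direct evaluation of the one needed here.

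Take $\mathbf d$ along the first axis and set

$$
\xi=b_1+ib_2,\qquad\zeta=\tfrac d4(q_1-iq_2).
$$

The function $S_\gamma$ is bounded and its first derivatives are locally integrable. As a distribution it satisfies

$$
(\xi^2-d^2/4)\,\partial_\xi S_\gamma=-i\nu d\,S_\gamma,
$$

and the same equation with $\xi$ replaced by $\bar\xi$. Under the Fourier transform, $\partial_\xi\to2i\zeta/d$ and $\xi\to(id/2)\partial_\zeta$. For $\mathbf q\ne0$, the function $u=q^2\mathcal T_\gamma$ therefore obeys

$$
\Big(\partial_\zeta^2+1-\frac{2\nu}\zeta\Big)u=0,\qquad\Big(\partial_{\bar\zeta}^2+1-\frac{2\nu}{\bar\zeta}\Big)u=0.\tag{6.2}
$$

Each is the $s$-wave Coulomb equation. Its standard solutions are $F=F_0(\nu,\cdot)$, $G=G_0(\nu,\cdot)$ and $H^\pm=G\pm iF$. For large $|\zeta|$ with $|\arg\zeta|<\pi/2$, they satisfy [15]

$$
H^\pm(\zeta)\sim e^{\pm i(\zeta-\nu\ln2\zeta+\delta)},\qquad\delta=\arg\Gamma(1+i\nu).\tag{6.3}
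$$

Cut the $\zeta$ plane along the negative axis. The first equation in (6.2) gives $u=c_+H^+(\zeta)+c_-H^-(\zeta)$. The coefficients are Wronskians annihilated by $\partial_\zeta$, so they are analytic in $\bar\zeta$. The second equation makes each of them a Coulomb function of $\bar\zeta$. Thus $u$ is a constant linear combination of the four products $H^\pm(\zeta)H^\pm(\bar\zeta)$.

We fix the constants at large $q$. Derivatives of $S_\gamma$ of order two and higher are integrable at infinity, so only the singular points $\mathbf b=\mp\mathbf d/2$ contribute. Near them, $S_\gamma$ equals $(|\mathbf b\pm\mathbf d/2|/d)^{\pm2i\nu}$ times a smooth factor whose value at the singular point is 1.

The linear Taylor term of that factor gives a homogeneous function, which contributes $O(q^{-3})$. The Taylor remainder has three integrable derivatives and also contributes $O(q^{-3})$. The leading term follows from

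$$
\int d^2b\,e^{-i\mathbf q\cdot\mathbf b}\,b^{2i\nu}=-\frac{4\pi i\nu}{q^2}\Big(\frac2q\Big)^{2i\nu}e^{2i\delta}.
$$

Adding the two points gives, in every direction,

$$
u=8\pi\nu\sin\Big(\frac{\mathbf q\cdot\mathbf d}2-2\nu\ln\frac{qd}2+2\delta\Big)+O(1/q).\tag{6.4}
$$

By (6.3), $H^+(\zeta)H^-(\bar\zeta)$ grows exponentially along $\arg\zeta=-\pi/4$, and $H^-(\zeta)H^+(\bar\zeta)$ along $\arg\zeta=\pi/4$. Since $u$ is bounded, both products are absent. Matching the other two to (6.4) gives

$$
u=8\pi\nu\,\frac{H^+(\zeta)H^+(\bar\zeta)-H^-(\zeta)H^-(\bar\zeta)}{2i}.
$$

This extends to the cut by continuity. **To all orders in $\nu$, therefore,**

$$
\boxed{\ \frac{d\sigma_\gamma}{d^2q}=\frac{16\nu^2}{q^4}\,\mathcal S^2,\qquad\mathcal S=F_0(\nu,\zeta)\,G_0(\nu,\bar\zeta)+G_0(\nu,\zeta)\,F_0(\nu,\bar\zeta)\ }\tag{6.5}
$$

with $\mathcal T_\gamma=8\pi\nu\mathcal S/q^2$. At $\nu=0$ we have $F=\sin$ and $G=\cos$. Then $\mathcal S=\sin(\mathbf q\cdot\mathbf d/2)$, which is the factor in the three-photon vertex.

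For small argument the Coulomb functions are [15]

$$
F=C_0\big[\zeta+\nu\zeta^2+O(\zeta^3)\big],\qquad G=C_0^{-1}\big[1+2\nu\zeta(\ln2\zeta+\gamma_E-1+f(\nu))+O(\zeta^2\ln\zeta)\big],
$$

where $C_0$ is a normalization constant. If $\varphi$ is the angle between $\mathbf q$ and $\mathbf d$, this gives

$$
\begin{aligned}
\mathcal S&=\frac{qd}2\cos\varphi+\frac{\nu q^2d^2}4\,L+O\big(q^3d^3\ln qd\big),\\
L&=\ln\frac{qd}2+\gamma_E-1+f(\nu)+\frac12\cos2\varphi.
\end{aligned}\tag{6.6}
$$

This provides a check. The optical theorem reads $\sigma=-2\,\mathrm{Re}\,\mathcal T(0)$, and the term $f(\nu)$ in $L$ contributes $-4\pi\nu^2d^2f(\nu)$ to it. Section 5 found the same correction by a different method.

Three features of (6.5) are absent in the Born approximation.

1. The distribution is not symmetric under $\mathbf q\to-\mathbf q$. For small $qd$ at fixed $\cos\varphi\ne0$,
$$
\frac{d\sigma(\mathbf q)-d\sigma(-\mathbf q)}{d\sigma(\mathbf q)+d\sigma(-\mathbf q)}\simeq\frac{\nu\,qd}{\cos\varphi}\,L.\tag{6.7}
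$$
This asymmetry is odd in $\mathbf\Theta$, so it measures the sign of $\mathbf\Theta$.
2. The photon scatters with $\mathbf q\perp\mathbf d$, where the Born amplitude vanishes identically.
3. At large $qd$ the interference fringes drift by the phase $2\nu\ln(qd/2)-2\delta$ of (6.4).

## 7 Scattering on a light-like charge

So far $\theta$ and $1/\kappa$ were small on the scale of the source. Both restrictions can be removed if the source moves at the speed of light along $\mathbf\Theta$.

Let $\mathbf\Theta=\theta\hat{\mathbf z}$, $x^+=(t+z)/2$ and $x^-=t-z$. Consider the field

$$
A_+=H(x^+,\mathbf b),\qquad A_-=A_i=0.\tag{7.1}
$$

Its only field strength is $F_{i+}=\partial_iH$, and $D_-=\partial_-$ annihilates it. Hence (7.1) solves the full nonlinear equations, with the covariantly conserved current $j_+=-\nabla_b^2H$.

Take a fluctuation proportional to $e^{-i\kappa x^-}$, with $\kappa\ne0$, in the gauge $a_-=a^+=0$. In this gauge the current remains conserved without being changed. The linearized equation is

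$$
\mathcal C_\lambda\equiv D^2a_\lambda-D_\lambda(D\cdot a)+2i[a^\mu,F_{\mu\lambda}]_\star=0.
$$

Its components are solved as follows.

- The component $\lambda=-$ gives $D\cdot a=0$, which determines $a_+$.
- The components $\lambda=i$ then reduce to $D^2a_i=0$, because $a^+=0$.
- The component $\lambda=+$ follows from the others. Varying the identity $D^\lambda D^\mu F_{\mu\lambda}=0$ gives $D^\lambda\mathcal C_\lambda=-i[a^+,j_+]_\star=0$, hence $\partial_-\mathcal C_+=0$.

For the electron, the spin term in the squared Dirac equation is proportional to $\gamma^+\gamma^iF_{+i}$, and multiplication by $\gamma^+$ removes it. The independent components $\eta=\gamma^+\psi$ and $a_i$ therefore satisfy, exactly,

$$
i\partial_+\eta=\frac{m^2-\nabla_b^2}{2\kappa}\,\eta+H\star\eta,\qquad i\partial_+a_i=-\frac{\nabla_b^2}{2\kappa}\,a_i+[H,a_i]_\star.\tag{7.2}
$$

A Lorentz-contracted source has $H=-\delta(x^+)\chi(\mathbf b)$, where we take $\chi$ real, smooth and rapidly decreasing. We define the delta function as the limit of pulses of width $\varepsilon$. By Duhamel's formula, the kinetic terms contribute $O(\varepsilon)$ to a smooth packet during the pulse. Crossing the source thus maps

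$$
\eta\to W\star\eta,\qquad a_i\to W\star a_i\star\overline W,\qquad W=\exp_\star(i\chi),\qquad W\star\overline W=1.
$$

Applying (1.3) to a plane wave of arbitrary momentum, **we obtain for every energy, $\theta$ and $\nu$**

$$
S_e=W_-,\qquad S_\gamma=W_-\star\overline W_+.\tag{7.3}
$$

The shock wave method therefore survives non-commutativity when the source is prescribed. The logarithms found in [8] involve a quantum target and lie outside our approximation.

Star multiplication by $W_+$ preserves the $L^2$ norm, so

$$
\|S_\gamma-1\|=\|W_--W_+\|.
$$

Parseval's identity then shows that **the relation (5.1) is exact here**, at all energies and for all $\theta$.

The function $W$ can be found explicitly for the most localized source. We use the oscillator representation of the non-commutative plane [16], in which

$$
c=\frac{b_1+ib_2}{\sqrt{2\theta}},\qquad[c,c^\dagger]=1,\qquad\int d^2b=2\pi\theta\,\mathrm{Tr},\qquad\nabla_b^2=-\frac2\theta[c^\dagger,[c,\cdot\,]].
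$$

Put the charge in the state $|0\rangle$ and a neutralizing shell in the state $|N\rangle$, so that

$$
\nabla_b^2\chi=-\frac{2\nu}\theta\big(|0\rangle\langle0|-|N\rangle\langle N|\big).
$$

For $\chi=\sum_n\chi_n|n\rangle\langle n|$ and $\Delta_n=\chi_{n+1}-\chi_n$, the left side has eigenvalues $(2/\theta)[(n+1)\Delta_n-n\Delta_{n-1}]$. Hence $\Delta_n=-\nu/(n+1)$ for $n<N$, and $\Delta_n=0$ afterwards. It follows that

$$
W=\sum_ne^{i\chi_n}|n\rangle\langle n|,\qquad\chi_n=\nu\sum_{l=n+1}^N\frac1l.
$$

The diagonal elements of a plane wave are $\langle n|e^{-i\mathbf q\cdot\mathbf b}|n\rangle=e^{-\theta q^2/4}L_n(\theta q^2/2)$, where $L_n$ is the Laguerre polynomial. So

$$
\frac{d\sigma_e}{d^2q}=\theta^2e^{-\theta q^2/2}\,\Big|\sum_{n<N}(e^{i\chi_n}-1)\,L_n(\theta q^2/2)\Big|^2.\tag{7.4}
$$

Equation (5.1) now gives $\sigma_\gamma$ for every $d$. For a short dipole, use $\int|\nabla W|^2d^2b=4\pi\sum_n(n+1)|e^{i\Delta_n}-1|^2$ to obtain

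$$
\sigma_\gamma=8\pi d^2\sum_{n=1}^Nn\sin^2\frac\nu{2n}+O(d^4).\tag{7.5}
$$

The shell has radius about $\sqrt{2N\theta}$. For large $N$, (7.5) therefore reproduces the logarithm of (5.3), with $\sqrt\theta$ replacing $d$ as the short distance cutoff.

The derivation of (7.2) also applies to light-like non-commutativity [17], where only $\theta^{i-}$ is non-zero. Functions independent of $x^-$ then commute, and the shift is $d^i=-\kappa\theta^{i-}$. In that theory (3.5), (4.3) and the point-charge formula (6.5) hold at every energy for the light-like source, with no error term.

## 8 Conclusion

We have extended the dipole picture of [1] from one exchanged photon to all orders in $Z\alpha$. For a source at rest the result carries the error bound (3.3). For a light-like source it is exact. The higher orders leave the dipole lengths unchanged, and they tie the photon and electron cross sections together through (5.1).

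They do change the angular distribution of the photon. For lead, $\nu\simeq0.60$ and $f(\nu)\simeq0.33$. The fringes drift by about $2.8$ radians per decade of $q$, which is almost a full fringe. The most distinctive signature is the asymmetry (6.7), whose axis is $\mathbf k\times\mathbf\Theta$. It would follow the rotation of the earth, like the signatures proposed in [1].

These effects need very energetic photons. The point-charge formulas require $d$ and $1/q$ to lie between the nuclear and atomic radii. For lead and $\theta=\Lambda^{-2}$, this means $\kappa\gtrsim3.5\times10^7\,(\Lambda/\mathrm{TeV})^2$ GeV. We therefore claim no new experimental bound on $\Lambda$.

Two limitations remain. The constant in (3.3) depends on the source and has not been optimized. Loop corrections, including the infrared singularities caused by UV/IR mixing [18], are not covered by our results.
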